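\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{assumption}{Assumptions}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[A coupling proof of the Becker-D\"oring central limit theorem]{A coupling proof of the functional central limit theorem for the Becker-D\"oring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that the fluctuations of the stochastic Becker-D\"oring model with bounded rates converge, in a weighted Hilbert space of sequences, to the solution of a linear stochastic differential equation (SDE). We give a short proof of this theorem. The reactions are coupled with independent Poisson processes. One first moment estimate, for the weighted number of jumps on which the two systems disagree, gives both the law of large numbers and a mean square approximation of the noise. The theorem then follows from Donsker's theorem on the real line and from a linear integral equation solved path by path. As a by-product, the moment assumptions on the random initial state are removed.
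\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction}
In a large population of particles that aggregate and separate at random, the concentrations of the various cluster sizes follow a deterministic curve up to small fluctuations. For the Becker-D\"oring model, these fluctuations were identified by Sun~\cite{Sun}. The purpose of this paper is to give a simpler proof of her theorem.

\subsection*{The Becker-D\"oring model}
In the model of Becker and D\"oring~\cite{BD}, a cluster gains or loses one particle at a time:
\[
(1)+(k)\xrightleftharpoons[b_{k+1}]{\,a_k\,}(k+1),\qquad k\ge1.
\]
Following~\cite{Sun}, we give the number $2k-1$ to the forward reaction and the number $2k$ to the backward one. For a vector of concentrations $x=(x_k)_{k\ge1}$, their speeds are
\[
s_{2k-1}(x)=a_kx_1x_k,\qquad s_{2k}(x)=b_{k+1}x_{k+1}.
\]
If reaction $i$ takes place $z_i$ times for each $i$, the state changes by the vector $\tau z$, where
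\begin{equation}\label{deftau}
\begin{cases}
(\tau z)_1=-2(z_1-z_2)-\sum_{k\ge2}(z_{2k-1}-z_{2k}),\\
(\tau z)_k=z_{2k-3}-z_{2k-2}-z_{2k-1}+z_{2k},\qquad k\ge2.
\end{cases}
\end{equation}
The deterministic Becker-D\"oring equations are
\begin{equation}\tag{BD}
c(t)=c(0)+\int_0^t\tau s(c(u))\diff u.
\end{equation}

\subsection*{The stochastic Becker-D\"oring model}
Let $(e_k)$ be the coordinate vectors. The stochastic model with $N$ particles is the Markov process $(X^N(t))$ on the finite set of sequences $X$ of non-negative integers with $\sum_k kX_k=N$, whose transitions are
\[
X\longrightarrow
\begin{cases}
X+\tau e_{2k-1}&\text{at rate } a_kX_1(X_k-\ind{k=1})/N,\\
X+\tau e_{2k}&\text{at rate } b_{k+1}X_{k+1}.
\end{cases}
\]
Its concentrations and its fluctuations are
\begin{equation}\label{Wn}
x^N(t):=X^N(t)/N,\qquad W^N(t):=\sqrt N\,\bigl(x^N(t)-c(t)\bigr).
\end{equation}

\subsection*{The Main Contributions}
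Sun's theorem~\cite[Theorem~3]{Sun} states that, for bounded rates, $(W^N(t))$ converges in distribution, as a process in a weighted space $L_2(w)$, to the solution of
\begin{equation}\label{sde}
\diff W(t)=\tau\nabla s(c(t))W(t)\diff t+\tau\Bigl(\operatorname{Diag}\bigl(\sqrt{s(c(t))}\bigr)\diff\beta(t)\Bigr).
\end{equation}
Here $\nabla s$ is the Jacobian matrix of $s$, and the coordinates of $\beta$ are standard Brownian motions, independent of each other and of $W(0)$.

The proof in~\cite{Sun}, the only one we know of, first propagates a moment of $X^N$ for an auxiliary weight heavier than $w$, and establishes a law of large numbers in $\ell_1$. It then proves that the martingale part is tight and applies the martingale central limit theorem. Finally, it bounds the second moment of $W^N$, proves that $W^N$ is tight and identifies its limit points.

Our observation is that nearly all of this comes for free if the law of large numbers is proved by coupling, in the space $L_1(w)$ with the \emph{same} weight. We read two counting processes from one Poisson measure: the occurrences of a reaction, and a Poisson process run at the deterministic speed given by (BD). Their difference has jumps $h=\pm1$, and
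\[
h^2=|h|.
\]
Hence one quantity, the expected weighted number of disagreements, controls two errors: the mean error in $L_1(w)$ on the scale $N$, and the mean square error of the noise in $L_2(w)$ on the scale $\sqrt N$. The first control closes a Gronwall inequality, which shows that this quantity is $o(N)$. The second then replaces the entire infinite dimensional noise by independent Poisson processes. Up to a negligible term, $W^N$ is a fixed continuous function of these processes and of its initial value.

The proof therefore needs no auxiliary weight, no tightness criterion, no martingale central limit theorem and no moment bound for $W^N$. It does not use the theory of SDEs in Hilbert spaces, nor any result of~\cite{Sun}. The resulting statement, Theorem~\ref{fclt} in Section~\ref{convergence}, has the conclusion of Sun's theorem under a subset of its hypotheses.

\subsection*{Literature}
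The factorization of the drift through $s$ and $\tau$, the space $L_2(w)$ and the boundedness of the linearized drift on that space are due to Sun~\cite{Sun}. Laws of large numbers allowing unbounded rates are given by Jeon~\cite{Jeon} and by Hingant and Yvinec~\cite{HY}.

The tools that we combine are classical. For finitely many reactions, the central limit theorem and its derivation from that of Poisson processes go back to Kurtz~\cite{Kurtz71,Kurtz78}. See Ethier and Kurtz~\cite[Chapter~11]{EK}, and Pang et al.~\cite{PTW} for the use of a continuous solution map. Closest to our scheme is the work of Besan\c con et al.~\cite{BCDM} in finite dimension, where the random integrand of a Poisson integral is replaced by a deterministic one and the solution map of a linear equation is then applied. Pang and Pardoux~\cite{PP} make a similar replacement for epidemic models. First moment Lipschitz estimates for equations driven by Poisson measures appear in Graham~\cite{Graham}.

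For countably many types, Barbour and Luczak~\cite{BL08} prove a law of large numbers in $\ell_1$ by comparison with independent particles. In~\cite{BL12} they obtain a general diffusion approximation with error bounds in a weighted $\ell_1$ norm. It relies on the Koml\'os-Major-Tusn\'ady coupling and on moments of high order, which are not assumed in~\cite{Sun} or here.

\subsection*{Outline of the paper}
Section~\ref{model} constructs the coupling and states the assumptions. Section~\ref{limit} solves the limiting equation. The convergence is proved in Section~\ref{convergence}.

\section{The Stochastic Model and its Coupling}\label{model}
Let $\mathcal N_i$, $i\ge1$, be independent Poisson measures on $\R_+^2$ with Lebesgue intensity, independent of $X^N(0)$. For a previsible process $f=(f_i(u))$ with bounded non-negative coordinates, set
\[
I^N_i[f](t):=\frac1{\sqrt N}\int_0^t\!\int_0^\infty\ind{y<Nf_i(u)}\bigl(\mathcal N_i(\diff u,\diff y)-\diff u\diff y\bigr).
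\]
We build $X^N$ jump by jump, letting reaction $i$ occur at each atom $(u,y)$ of $\mathcal N_i$ such that $y<N\lambda^N_i(u)$, where
\[
\lambda^N(u):=s(x^N(u-))-\frac{a_1}{N}x^N_1(u-)\,e_1.
\]
This gives the required transition rates, and only finitely many coordinates of $\lambda^N$ are ever non-zero. The deterministic speeds and their integrals are denoted by
\[
\lambda(u):=s(c(u)),\qquad \theta_i(t):=\int_0^t\lambda_i(u)\diff u.
\]
The two noises to be compared are
\[
M^N:=I^N[\lambda^N]\qquad\text{and}\qquad G^N:=I^N[\lambda].
\]
The processes $\sqrt N\,G_i^N$, $i\ge1$, are independent compensated Poisson processes with compensators $N\theta_i$. Counting the reactions up to time $t$ and subtracting (BD), we get
\begin{equation}\label{evol}
x^N(t)-c(t)=x^N(0)-c(0)+\tau\left(\int_0^t(\lambda^N-\lambda)(u)\diff u+\frac{M^N(t)}{\sqrt N}\right).
\end{equation}

Write $s(x)=x_1Ax+Bx$, with the linear maps
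\[
Az:=\sum_{k\ge1}a_kz_k\,e_{2k-1},\qquad Bz:=\sum_{k\ge1}b_{k+1}z_{k+1}\,e_{2k}.
\]
Then $\nabla s(c)z=c_1Az+z_1Ac+Bz$ and, outside the jump times of $X^N$,
\begin{equation}\label{taylor}
\lambda^N-\lambda=\bigl(\nabla s(c)+(x_1^N-c_1)A\bigr)(x^N-c)-\frac{a_1}{N}x_1^N e_1.
\end{equation}

\begin{defi}
Fix a non-decreasing sequence $(w_n)$ of positive numbers such that
\[
\sum_{n\ge1}1/w_n<\infty\qquad\text{and}\qquad w_{2n}\le\gamma_0w_n\quad(n\ge1)
\]
for some constant $\gamma_0$. For $p=1,2$, let $L_p(w)$ be the space of real sequences with finite norm
\[
\|z\|_p:=\Bigl(\sum_{n\ge1}w_n|z_n|^p\Bigr)^{1/p}.
\]
\end{defi}
The inclusions $L_1(w)\subset L_2(w)\subset\ell_1$ are continuous, the first because $\|z\|_2^2\le\|z\|_1^2/w_1$ and the second by the Cauchy-Schwarz inequality.

\begin{assumption}
The following conditions are in force from now on.
\begin{itemize}
\item[(A1)] The rates $(a_k)$ and $(b_k)$ are non-negative and bounded.
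\item[(A2)] The vector $c(0)$ is non-negative, $\sum_k kc_k(0)\le1$ and $c(0)\in L_1(w)$.
\item[(A3)] The sequence $(W^N(0))$ converges in distribution in $L_2(w)$ to some $W(0)$.
\end{itemize}
\end{assumption}
They follow respectively from Assumptions (a), (c) and (d) of~\cite{Sun}. We use neither the higher moment condition (b) of that paper, nor the convergence in mean in (c), nor the second moment bound in (d).

As in~\cite{Sun}, $c$ is the unique solution of (BD). Its coordinates are continuous and non-negative, and $\sum_k kc_k(t)\le1$. See~\cite[Corollaries~2.3 and~2.6]{BCP} for existence and conservation of mass, and~\cite[Theorem~2.1]{LM} for uniqueness. In particular $c_1$, like $x_1^N$, takes its values in $[0,1]$.

\medskip
\paragraph{\bf Some Notations.}
A horizon $T>0$ is fixed. The letter $C$ stands for deterministic constants that depend neither on $N$ nor on $t\le T$. We write $\mathcal D_T$ for the Skorohod space $D([0,T],L_2(w))$ and $\Rightarrow$ for convergence in distribution. The Skorohod distance $d$ is dominated by the uniform norm $\|z\|_*:=\sup_{t\le T}\|z(t)\|_2$.

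\medskip
\paragraph{\bf Classical Results.}
Besides the inequalities of Doob and Gronwall, the continuous mapping theorem and Skorohod's representation theorem, we use three textbook facts.
\begin{itemize}
\item[(F1)] If $h(u,y)$ is previsible and $\E\int_0^T\!\int(|h|+h^2)\diff y\diff u<\infty$, its integral $J$ against $\mathcal N_i(\diff u,\diff y)-\diff u\diff y$ is a martingale, and
\[
\E|J(t)|\le2\,\E\int_0^t\!\!\int|h|\diff y\diff u,\qquad \E J(t)^2=\E\int_0^t\!\!\int h^2\diff y\diff u.
\]
See~\cite[Section~II.3]{IW}.
\item[(F2)] (Donsker's theorem.) If $Y$ is a Poisson process with rate $1$, the process $((Y(Nt)-Nt)/\sqrt N)$ converges in distribution to a standard Brownian motion. See~\cite[Theorem~4.2]{PTW}.
\item[(F3)] In a separable metric space, suppose that $Z^{N,K}\Rightarrow Z^{\infty,K}$ as $N\to\infty$, that $Z^{\infty,K}\Rightarrow Z$ as $K\to\infty$, and that $\lim_K\limsup_N\mathbb P(d(Z^{N,K},Z^N)>\varepsilon)=0$ for every $\varepsilon>0$. Then $Z^N\Rightarrow Z$. See~\cite[Theorem~3.2]{Bil}. When nothing depends on $K$, this is Slutsky's lemma.
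\end{itemize}

\section{The Limiting SDE}\label{limit}
Since the noise in~\eqref{sde} is additive, the equation can be solved one path at a time. We begin with three deterministic lemmas.

\begin{lemma}\label{bounded}
The maps $A$, $B$ and $\tau$ are bounded on each of $\ell_1$, $L_1(w)$ and $L_2(w)$.
\end{lemma}
\begin{proof}
The map $z\mapsto(\tau z)_1e_1$ is bounded, since $|(\tau z)_1|\le2\sum_i|z_i|$ and the three spaces embed in $\ell_1$. The rest of $\tau$, as well as $A$ and $B$, is a sum of at most four maps of the form
\[
z\longmapsto\sum_{n\in S}\alpha_nz_{j(n)}e_n,
\]
where $S$ is a set of indices, $(\alpha_n)$ is bounded, $j$ is one-to-one and $n\le2j(n)$. Such a map is bounded on $\ell_1$, and also on $L_p(w)$ because $w_n\le\gamma_0w_{j(n)}$.
\end{proof}

\begin{lemma}\label{linear}
Let $(\Gamma(u),u\le T)$ be operators of norm at most $\kappa$ on a Banach space, c\`adl\`ag in $u$ for the operator norm. For every c\`adl\`ag path $z$, the equation
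\begin{equation}\label{volterra}
y(t)=z(t)+\int_0^t\Gamma(u)y(u)\diff u,\qquad t\le T,
\end{equation}
has a unique c\`adl\`ag solution. The path $y-z$ is continuous and
\begin{equation}\label{linbound}
\sup_{t\le T}\|y(t)-z(t)\|\le\kappa e^{\kappa T}\int_0^T\|z(u)\|\diff u.
\end{equation}
\end{lemma}
\begin{proof}
Write the equation as $y=z+\mathcal Ky$. By induction on $n\ge1$,
\[
\|\mathcal K^nz(t)\|\le\frac{\kappa^nt^{n-1}}{(n-1)!}\int_0^T\|z(u)\|\diff u.
\]
Thus $y=\sum_{n\ge0}\mathcal K^nz$ is a solution with the stated properties. The difference $v$ of two solutions satisfies $v=\mathcal K^nv\to0$.
\end{proof}

\begin{lemma}\label{moment}
The path $c$ is continuous in $L_1(w)$.
\end{lemma}
\begin{proof}
It is continuous in $\ell_1$, because $\sum_{k>K}c_k(t)\le1/K$. It solves~\eqref{volterra} with $z\equiv c(0)$ and $\Gamma(u)=\tau(c_1(u)A+B)$. By Lemmas~\ref{bounded} and~\ref{linear}, this linear equation has a continuous solution in $L_1(w)$, and only one in the larger space $\ell_1$.
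\end{proof}

It follows that $u\mapsto\nabla s(c(u))$ is continuous for the operator norms of $L_1(w)$ and $L_2(w)$, and that
\begin{equation}\label{trace}
\sum_{i\ge1}w_i\theta_i(T)=\int_0^T\|s(c(u))\|_1\diff u<\infty.
\end{equation}
For $z\in\mathcal D_T$, let $\Phi(z)$ be the solution of~\eqref{volterra} with $\Gamma(u)=\tau\nabla s(c(u))$. Define also
\[
G_i(t):=\int_0^t\sqrt{\lambda_i(u)}\diff\beta_i(u),\qquad i\ge1.
\]

\begin{prop}\label{wellposed}
The process $G$ has continuous paths in $L_2(w)$, and $W=\Phi(W(0)+\tau G)$ is the unique strong solution of~\eqref{sde}. The map $\Phi$ is continuous on $\mathcal D_T$.
\end{prop}
\begin{proof}
By Doob's inequality, for $K\ge0$,
\begin{equation}\label{tail}
\E\sum_{i>K}w_i\sup_{t\le T}G_i(t)^2\le4\sum_{i>K}w_i\theta_i(T).
\end{equation}
In view of~\eqref{trace}, the series $\sum_iG_i(t)e_i$ almost surely converges in $L_2(w)$, uniformly in $t$. Since $\tau$ is bounded, \eqref{sde} is equation~\eqref{volterra} with $z=W(0)+\tau G$. Lemma~\ref{linear} gives existence and pathwise uniqueness, and the series in its proof shows that the solution is adapted.

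If $z_n\to z$ in $\mathcal D_T$, the $z_n$ are uniformly bounded and converge at the continuity points of $z$, so $\int_0^T\|z_n-z\|_2\diff u\to0$. By linearity and~\eqref{linbound}, $\Phi(z_n)-z_n$ converges uniformly to the continuous path $\Phi(z)-z$. Hence $\Phi(z_n)\to\Phi(z)$ in $\mathcal D_T$.
\end{proof}

\section{Convergence of the Fluctuations}\label{convergence}
Until the last paragraph of this section, the initial states are deterministic, so that (A3) means $\|W^N(0)-W(0)\|_2\to0$. The proof is organized around the quantity
\[
\delta_N(t):=\E\int_0^t\|\lambda^N(u)-\lambda(u)\|_1\diff u.
\]

\begin{lemma}\label{coupling}
For $t\le T$,
\[
\frac{1}{\sqrt N}\,\E\|M^N(t)-G^N(t)\|_1\le2\delta_N(t)
\qquad\text{and}\qquad
\E\|M^N-G^N\|_*^2\le4\delta_N(T).
\]
\end{lemma}
\begin{proof}
The process $\sqrt N(M_i^N-G_i^N)$ is the compensated integral of
\[
h(u,y)=\ind{y<N\lambda_i^N(u)}-\ind{y<N\lambda_i(u)},
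\]
and $\int|h|\diff y=\int h^2\diff y=N|\lambda_i^N(u)-\lambda_i(u)|$. By (F1) and Doob's inequality,
\begin{align*}
\frac1{\sqrt N}\,\E|M_i^N(t)-G_i^N(t)|&\le2\,\E\int_0^t|\lambda_i^N-\lambda_i|\diff u,\\
\E\sup_{t\le T}|M_i^N(t)-G_i^N(t)|^2&\le4\,\E\int_0^T|\lambda_i^N-\lambda_i|\diff u.
\end{align*}
Multiply by $w_i$ and sum over $i$.
\end{proof}

The next lemma uses the fact that the numbers of clusters are integers. It is the reason why no further assumption on the initial state is needed.

\begin{lemma}\label{initial}
As $N\to\infty$, $\|x^N(0)-c(0)\|_1\to0$.
\end{lemma}
\begin{proof}
For an integer $n\ge0$ and a real $m\ge0$, one has $|n-m|\le m+2(n-m)^2$. Indeed, if $|n-m|>m$, then $n>2m$, and so $n-m>n/2\ge1/2$. Applying this with $n=X_k^N(0)$ and $m=Nc_k(0)$ for $k>K$ gives
\[
\|x^N(0)-c(0)\|_1\le\frac1{\sqrt N}\sum_{k\le K}w_k|W_k^N(0)|+\sum_{k>K}w_k\bigl(c_k(0)+2W_k^N(0)^2\bigr).
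\]
As $N\to\infty$, the right-hand side tends to $\sum_{k>K}w_k(c_k(0)+2W_k(0)^2)$, which is the tail of a convergent series.
\end{proof}

\begin{prop}[Law of large numbers]\label{lln}
Let $\varepsilon_N(t):=\E\|x^N(t)-c(t)\|_1$. Then
\[
\lim_{N\to\infty}\sup_{t\le T}\varepsilon_N(t)=0\qquad\text{and}\qquad\lim_{N\to\infty}\delta_N(T)=0.
\]
\end{prop}
\begin{proof}
Each function $\varepsilon_N$ is bounded on $[0,T]$, by Lemma~\ref{moment} and because $X^N$ has finitely many states. Relation~\eqref{taylor} and the bound $|x_1^N-c_1|\le1$ give
\begin{equation}\label{delta}
\delta_N(t)\le C\int_0^t\varepsilon_N(u)\diff u+\frac CN.
\end{equation}
A Poisson variable $P$ with mean $m$ satisfies $\E|P-m|\le\min(2m,\sqrt m)$. Therefore
\[
\frac1{\sqrt N}\,\E\|G^N(t)\|_1\le\eta_N:=\sum_{i\ge1}w_i\min\Bigl(2\theta_i(T),\sqrt{\theta_i(T)/N}\Bigr),
\]
and $\eta_N\to0$ by~\eqref{trace} and dominated convergence. Now write $M^N=(M^N-G^N)+G^N$ in~\eqref{evol}. The first bound of Lemma~\ref{coupling} yields
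\[
\varepsilon_N(t)\le\varepsilon_N(0)+C\delta_N(t)+C\eta_N.
\]
By~\eqref{delta} and Gronwall's inequality, $\sup_{t\le T}\varepsilon_N(t)\le C(\varepsilon_N(0)+\eta_N+1/N)$. This tends to $0$ by Lemma~\ref{initial}, and then so does $\delta_N(T)$ by~\eqref{delta}.
\end{proof}

\begin{prop}\label{donsker}
The processes $G^N$ have paths in $\mathcal D_T$, and $G^N\Rightarrow G$.
\end{prop}
\begin{proof}
The martingale $G_i^N$ has variance $\theta_i(t)$ at time $t$, so~\eqref{tail} holds for $G^N$ with the same right-hand side. As for $G$, the series $\sum_iG_i^Ne_i$ thus converges uniformly, and its sum belongs to $\mathcal D_T$.

In distribution, $G_i^N$ is the process in (F2) composed with the continuous deterministic clock $\theta_i$, and $G_i$ is a Brownian motion composed with the same clock. The coordinates are independent and the limits are continuous, so
\[
\sum_{i\le K}G_i^Ne_i\Rightarrow\sum_{i\le K}G_ie_i\qquad\text{for every }K.
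\]
By~\eqref{trace} and~\eqref{tail}, the norms $\|\cdot\|_*$ of the remaining sums over $i>K$ tend to $0$ in mean square as $K\to\infty$, uniformly in $N$. We conclude by (F3).
\end{proof}

\begin{theorem}[Functional Central Limit Theorem]\label{fclt}
Suppose that {\normalfont(A1)--(A3)} hold, the initial states being deterministic or random. For every $T>0$, the process $(W^N(t))$ of~\eqref{Wn} converges in distribution in $D([0,T],L_2(w))$ to the unique strong solution $(W(t))$ of~\eqref{sde} started from $W(0)$.
\end{theorem}
\begin{proof}
Consider deterministic initial states first. Propositions~\ref{wellposed} and~\ref{donsker} give
\[
V^N:=\Phi\bigl(W^N(0)+\tau G^N\bigr)\Rightarrow\Phi\bigl(W(0)+\tau G\bigr)=W.
\]
In particular, the variables $\|V^N\|_*$ are bounded in probability. By Slutsky's lemma, it remains to show that $\|W^N-V^N\|_*\to0$ in probability.

Insert~\eqref{taylor} into~\eqref{evol}, multiply by $\sqrt N$ and subtract the equation defining $V^N$. The result is
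\[
W^N(t)-V^N(t)=R^N(t)+\int_0^t\Gamma^N(u)\bigl(W^N(u)-V^N(u)\bigr)\diff u,
\]
where $\Gamma^N:=\tau\nabla s(c)+(x_1^N-c_1)\tau A$ and
\[
R^N(t):=\tau\left(M^N(t)-G^N(t)+\int_0^t\Bigl((x_1^N-c_1)AV^N-\frac{a_1}{\sqrt N}\,x_1^Ne_1\Bigr)\diff u\right).
\]
The operators $\Gamma^N(u)$ are c\`adl\`ag in $u$ and have norm at most $C$ on $L_2(w)$. Lemma~\ref{linear}, applied to each path, gives $\|W^N-V^N\|_*\le C\|R^N\|_*$, hence
\[
\|W^N-V^N\|_*\le C\left(\|M^N-G^N\|_*+\|V^N\|_*\int_0^T|x_1^N-c_1|\diff u+\frac1{\sqrt N}\right).
\]
By Lemma~\ref{coupling}, the first term has second moment at most $4\delta_N(T)$. The integral has mean at most $T\sup_{t\le T}\varepsilon_N(t)/w_1$. Both bounds tend to $0$ by Proposition~\ref{lln}, which proves the theorem for deterministic initial states.

For random initial states, Skorohod's representation theorem allows us to assume that $W^N(0)\to W(0)$ almost surely in $L_2(w)$, with the Poisson measures and $\beta$ independent of all these variables. If $F$ is bounded and continuous on $\mathcal D_T$, the deterministic case shows that
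\[
\E\bigl(F(W^N)\bigm|W^N(0)\bigr)\longrightarrow\E\bigl(F(W)\bigm|W(0)\bigr)\qquad\text{almost surely}.
\]
By dominated convergence, $\E F(W^N)\to\E F(W)$.
\end{proof}

\end{document}
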